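\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}

\title{An optimal quenched almost sure invariance principle for random diffeomorphisms and maps that expand on average}
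\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent random compositions of maps that expand only on average. We prove that their centered vector-valued Birkhoff sums stay within $O(\log n)$ of a Brownian motion which has a non-random covariance and is independent of the sequence of maps. This is a quenched almost sure invariance principle (ASIP) with the best possible error, and it needs no scaling condition on the observable. It holds for H\"older observables of volume-preserving $C^1$ diffeomorphisms that are coexpanding on average, in every dimension. For this class no quenched ASIP seems to have been known. It also holds for expanding on average Lasota--Yorke maps. Finally, we show by an example that the logarithmic error cannot be reached with Gaussian sums that reproduce the quenched variances.
\end{abstract}

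\section{Introduction}

Random vectors $A_0,A_1,\dots$ satisfy an almost sure invariance principle (ASIP) with error $\epsilon_n$ when they can be realized together with independent Gaussian vectors $Z_0,Z_1,\dots$ so that
\[
\Big|\sum_{j<n}A_j-\sum_{j<n}Z_j\Big|=O(\epsilon_n)\quad\text{almost surely.}
\]
The smaller the error, the more properties of Gaussian sums pass to the original ones. For independent, identically distributed vectors with an exponential moment the right error is $\log n$, by Koml\'os, Major and Tusn\'ady \cite{KMT} and Zaitsev \cite{Z}.

\paragraph{The ASIP for deterministic systems.}
Melbourne and Nicol \cite{MN} proved a vector-valued ASIP for nonuniformly hyperbolic maps, and Gou\"ezel \cite{G} obtained the error $n^{1/4+\delta}$ from a spectral gap. Building on Berkes, Liu and Wu \cite{BLW}, Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} reached a power of $\log n$ for scalar observables on Young towers with exponential tails. For bounded scalar functionals of geometrically ergodic Markov chains, the error $\log n$ is due to Merlev\`ede and Rio \cite{MR}.

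\paragraph{The ASIP for random systems.}
Suppose now that the maps are drawn at random. A \emph{quenched} theorem fixes a typical sequence $\omega$ of maps and leaves only the initial point random. After Kifer's work \cite{K}, quenched ASIPs were proved in \cite{DFGTV,DH} for systems whose correlations decay uniformly in $\omega$. Dragi\v cevi\'c, Hafouta and Sedro \cite{DHS} treated the expanding on average cocycles of Buzzi \cite{B}, for which the decay is not uniform. Their errors are $n^{1/4+\delta}$ for vectors and $n^{1/4}$ times a power of $\log n$ for scalars. Their observable has to be damped by a random variable that is hard to compute, and they raise the problem of finding explicit conditions. Hafouta \cite{H} gives such conditions for other classes of maps. None of the quenched errors in these papers is below $n^{1/4}$.

Buzzi's condition averages the logarithm of the \emph{weakest} expansion of a map, so diffeomorphisms of a closed manifold never satisfy it. For them one fixes a vector or a covector and then takes the average. DeWitt and Dolgopyat showed that this form of expansion on average gives quenched exponential mixing for conservative $C^2$ surface diffeomorphisms \cite{DD1}. For conservative $C^\infty$ diffeomorphisms in any dimension they obtained an essential spectral gap and, assuming total ergodicity, an annealed central limit theorem \cite{DD2}. Ergodicity is proved under additional hypotheses in \cite{DDZ}. Ben Ovadia and Hafouta \cite{BH} used the two-point motion to prove quenched central and local limit theorems for a class of expanding on average diffeomorphisms; see also Auer \cite{A}. We know of no quenched ASIP, with any error, under the hypotheses of \cite{DD1} or \cite{DD2}.

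\paragraph{Contributions of this paper.}
We assume that the maps are independent and that their transfer operators contract each given function of mean zero \emph{in expectation}. Together with a Lasota--Yorke inequality of the same type, this yields
\begin{equation}\label{intro}
S_n(\omega,x)-\int S_n(\omega,\cdot)\,dm=W_n+O(\log n)\quad\text{almost surely}
\end{equation}
(Theorem \ref{main}). Here $S_n$ is the Birkhoff sum and $W$ is a Brownian motion independent of $\omega$. The error is optimal. Theorem \ref{appl} checks the hypotheses for conservative $C^1$ diffeomorphisms that are coexpanding on average, with no assumption of ergodicity or of nonzero exponents, and for expanding on average Lasota--Yorke maps.

It may be surprising that $W$ runs at a constant speed. The quenched variance typically differs from its mean by about $\sqrt n$, and a time change of that size moves a Brownian path by about $n^{1/4}$. Our coupling involves no time change. In fact, Appendix A shows that Gaussian sums with the exact quenched variances can be forced to have an error of order $(\log n)^{3/2}$.

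The proof has two parts. The first couples a Brownian motion with a martingale whose bracket fluctuates diffusively. We replace the increments one at a time, starting from the last, so that the future is always Gaussian. This is the order used in Lindeberg's method for martingales \cite{Bo}. Each replacement is made pathwise, by running F\"ollmer's process \cite{Fo} in inverted time; see \cite{EMZ} for another use of that process in Gaussian approximation.

The second part produces the martingale. A $C^1$ diffeomorphism comes with no convenient filtration, so we create one by observing the Birkhoff sums through a bounded noise. These observations locate $S_n$ up to a constant, yet leave the conditional law of the orbit regular. We then use a decomposition in the spirit of Gordin \cite{Go}, and a second one for the bracket, as in \cite{KKM}.

\paragraph{Comments and open questions.}
The results of \cite{DHS} allow any ergodic base, so they are not contained in ours. Some assumption on the base is unavoidable once the scaling condition is dropped: in \cite[Appendix A]{DHS} a fixed observable has infinite asymptotic variance. We do not treat Markov bases or dissipative diffeomorphisms. For interval maps we take piecewise Lipschitz observables, and we leave general functions of bounded variation open.

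\section{A vector-valued ASIP with logarithmic error}

\subsection{Preliminaries}

Let $(\mathcal A,\mu)$ and $(X,m)$ be standard probability spaces. Let $\Omega=\mathcal A^{\{0,1,\dots\}}$ carry the product measure $\P$ and the shift $\sigma$. For $a\in\mathcal A$ let $T_a\colon X\to X$ be non-singular, with transfer operator $\L_a$ on $L^1(m)$, and let $\psi_a\colon X\to\R^d$. We assume that $T$ and $\psi$ are jointly measurable and that $\psi$ is bounded. Put
\[
T_\omega^n=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0},\qquad
\L_\omega^n=\L_{\omega_{n-1}}\cdots\L_{\omega_0},\qquad
S_n=\sum_{j<n}\psi_{\omega_j}\circ T_\omega^j .
\]
We keep the symbols $\P,\E$ on extensions of $\Omega$. The constants $c,C>0$ may change from line to line.

Norms on the complex space $L^1(m)$ may take the value $+\infty$ and are required to be lower semicontinuous. They are therefore measurable and satisfy Minkowski's integral inequality.

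\begin{definition}\label{good}
The pair $(T,\psi)$ is \emph{good on average} if there are constants $C,\lambda,p>0$ and norms $\|\cdot\|_{(R)}$, $R\ge1$, with
\begin{equation}\label{compare}
\|u\|_{(R')}\le\|u\|_{(R)}\le (R'/R)\,\|u\|_{(R')}\qquad(R\le R'),
\end{equation}
such that the following holds, where $\|\cdot\|=\|\cdot\|_{(1)}$.
\begin{itemize}
\item[(G1)] We have $\|\one\|<\infty$ and $|\int u\,dm|\le C\|u\|$. Also $\|\L_a(gu)\|\le C\|u\|$ if $g$ is $\one$, a coordinate of $\psi_a$, or a product of two coordinates of $\psi_a$.
\item[(G2)] If $\int u\,dm=0$, then $\E\|\L_\omega^nu\|\le Ce^{-\lambda n}\|u\|$.
\item[(G3)] For each $\epsilon>0$ there are $N,R_0\ge1$ such that, for $t\in\R^d$ and $R\ge R_0(1+|t|)$,
\[
\E\|\L_\omega^N(e^{it\cdot S_N}u)\|_{(R)}\le\epsilon\|u\|_{(R)}+R^p\|u\|_{L^1}.
\]
\end{itemize}
\end{definition}

In (G2) and (G3) the function $u$ is chosen before $\omega$. No contraction in operator norm is required for any $\omega$.

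\begin{example}[Coexpanding on average diffeomorphisms]\label{ex1}
Let $X$ be a closed connected Riemannian manifold with normalized volume $m$. Let $\mathcal A$ be a compact set of volume-preserving $C^1$ diffeomorphisms, with $T_a=a$. A diffeomorphism $F$ acts on covectors at $x$ by $\hat F\xi=(DF_x^*)^{-1}\xi$. Following \cite{DD2}, we assume that for some $N$
\begin{equation}\label{coexp}
\inf_{\xi\in T^*X,\ |\xi|=1}\E\log|\hat T_\omega^N\xi|>0 .
\end{equation}
The observables satisfy $\sup_a\|\psi_a\|_{C^\alpha}<\infty$ for some $\alpha\in(0,1]$.

On surfaces, \eqref{coexp} is equivalent to the same condition for tangent vectors, which is the hypothesis of \cite{DD1}. For tuples of maps it is a $C^1$-open condition. It holds, for instance, near any tuple of automorphisms of $\mathbb T^k$, $k\ge2$, that generates a Zariski dense subgroup of $\mathrm{SL}_k(\R)$. See \cite{DD2} for this and other examples.
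\end{example}

\begin{example}[Lasota--Yorke cocycles]\label{ex2}
Let $\mathcal A$ be finite and let $m$ be Lebesgue measure on $X=[0,1]$. Each $T_a$ is onto and has finitely many monotone branches, which are $C^2$ up to their endpoints, and $\lambda_a=\inf|T_a'|>0$. We assume that $\int\log\lambda_a\,d\mu>0$. We also assume covering: for every interval $J$ and almost every $\omega$, the function $\L_\omega^n\one_J$ is essentially bounded away from zero for all large $n$. These are expanding on average Lasota--Yorke cocycles in the sense of \cite{DHS}. Each $\psi_a$ is piecewise Lipschitz, with finitely many pieces.
\end{example}

\subsection{Statement of the main results}

\begin{theorem}\label{main}
Let $(T,\psi)$ be good on average, and let $\nu=v\,m$ be a probability measure with $\|v\|<\infty$. Put $\bar S_n(\omega,x)=S_n(\omega,x)-\int S_n(\omega,\cdot)\,d\nu$.
\begin{enumerate}
\item There is a positive semi-definite matrix $\Sigma^2$, not depending on $\nu$, such that $n^{-1}\Cov_\nu(S_n(\omega,\cdot))\to\Sigma^2$ for almost every $\omega$. A vector $w$ lies in its kernel if and only if $w\cdot\bar S_n$ is bounded in $L^2(\P\times\nu)$.
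\item Suppose that $\Sigma^2$ is positive definite. There are a constant $C$ and, on an extension of $(\Omega\times X,\P\times\nu)$, a Brownian motion $W$ with covariance $\Sigma^2$, independent of $\omega$, such that
\begin{equation}\label{asip}
\limsup_{n\to\infty}\frac{|\bar S_n-W_n|}{\log n}\le C\quad\text{almost surely.}
\end{equation}
In particular, for almost every $\omega$ the process $(\bar S_n(\omega,\cdot))_n$ on $(X,\nu)$ can be coupled with a Brownian motion of covariance $\Sigma^2$ so that \eqref{asip} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{appl}
The pairs in Examples \ref{ex1} and \ref{ex2} are good on average. Theorem \ref{main} applies to every density $v\in L^2(m)$ in the first case, and to every density of bounded variation in the second.
\end{theorem}

\begin{remark}
In Example \ref{ex1} with $\nu=m$, the $\bar S_n$ are Birkhoff sums of the skew product. So $\Sigma^2w=0$ exactly when $w\cdot\bar S_1$ is an $L^2$ coboundary. In Example \ref{ex2} over the two-sided shift, the equivariant density $v_\omega=\lim_n\L^n_{\sigma^{-n}\omega}\one$ of \cite{B,DHS} has bounded variation and depends only on the negative coordinates of $\omega$. By Fubini's theorem, the quenched ASIP also holds for the measures $v_\omega m$.
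\end{remark}

Theorem \ref{appl} is proved in Section \ref{diffeo} and Appendix B.

\subsection{Proof of Theorem \ref{main}: coupling a martingale with a Brownian motion}

This subsection involves no dynamics. Fix $n\ge2$. For integers $k,q\ge0$ put
\[
b=\lceil\log n\rceil,\quad L_q=2^qb,\quad r_q=q^2+1,\quad I_{k,q}=\{0\le j<n:\ L_q\le k-j<2L_q\}.
\]
For each $k\le n^3$, at most $Cb$ of the windows $I_{k,q}$ are nonempty. Sums over $q$ run over those windows.

Let $(\cH_j)$ be a filtration. Let $\xi_0,\dots,\xi_{n-1}$ be random vectors in $\R^d$ such that $\xi_j$ is $\cH_{j+1}$-measurable and
\begin{equation}\label{mart}
\E[\xi_j|\cH_j]=0,\qquad \E[e^{c_0|\xi_j|}|\cH_j]\le e^{K_j}.
\end{equation}
Here $c_0>0$ is a constant and $K_j\ge1$ is $\cH_j$-measurable. Put
\[
M_j=\sum_{i<j}\xi_i,\qquad \eta_j=\E[\xi_j\xi_j^T|\cH_j]-\Id .
\]
Given $k$, call $j\in I_{k,q}$ \emph{light} if $K_j\le r_q$, and \emph{heavy} otherwise. For $j\in I_{k,q}$ let $H_j$ be the sum of the $\eta_i$ over the light $i\in I_{k,q}$ with $i\le j$, and let $H_q^*=\max_{j\in I_{k,q}}|H_j|$. For $A\ge1$ let $\mathcal E_A$ be the event that, for all $k\le n^3$,
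\begin{align}
\sum_{j\text{ heavy}}K_j&\le Ab,\label{M1}\\
\sum_{j\in I_{k,q}\text{ light}}K_j^3&\le AL_q\quad\text{for every }q,\label{M2}\\
\sum_q(H_q^*)^2/L_q&\le Ab.\label{M3}
\end{align}

\begin{proposition}\label{coupling}
There is a standard Brownian motion $W$, independent of $\cH_0$, such that
\[
\P\Big(\mathcal E_A\cap\Big\{\max_{j\le n}|M_j-W_j|>Cb\Big\}\Big)\le C/n ,
\]
where $C$ depends only on $d,c_0,A$. The process $W$ is measurable with respect to $\cH_n$ and auxiliary variables that are independent of everything else.
\end{proposition}

We start with the replacement of a single increment.

\begin{lemma}\label{onestep}
Let $\xi$ be a centered random vector with $\E e^{c_0|\xi|}\le e^K$, where $K\ge1$. Let $B$ be an independent standard Brownian motion. Put $Y_u=\xi+B(u-1)$, $\eta=\E\xi\xi^T-\Id$ and, for $u\ge2$,
\[
g(u,y)=\frac{\E\big[\xi\, e^{(2y\cdot\xi-|\xi|^2)/(2u-2)}\big]}{\E\big[e^{(2y\cdot\xi-|\xi|^2)/(2u-2)}\big]},\qquad
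\phi(u,y)=\frac{u\,g(u,y)-y}{u-1}.
\]
Then
\[
B'(t)=Y_t-t\int_t^\infty\phi(u,Y_u)\,\frac{du}{u^2},\qquad t\ge2,
\]
has the law of a standard Brownian motion restricted to $[2,\infty)$. Moreover, if $u\ge\max(2,K)$ and $|y|\le c_0u/4$, then
\begin{equation}\label{phi}
|\phi(u,y)|\le CK,\qquad
\Big|\phi(u,y)-\eta\frac yu\Big|\le CK^3\Big(\frac{|y|^2}{u^2}+\frac1u\Big).
\end{equation}
\end{lemma}

\begin{proof}
The process $X_s=sY_{1/s}$ is a Brownian bridge from $0$ to $\xi$ on $[0,1]$. In the filtration generated by $\xi$ and $X$, it is a Brownian motion with drift $(\xi-X_s)/(1-s)$. By Bayes' formula, the conditional expectation of this drift given $(X_{s'})_{s'\le s}$ is $\phi(1/s,Y_{1/s})$. Hence
\[
\beta_s=X_s-\int_0^s\phi(1/s',Y_{1/s'})\,ds',\qquad 0\le s\le1/2,
\]
is a continuous martingale in the filtration of $X$, with bracket $s\,\Id$. By L\'evy's theorem it is a Brownian motion. Since $B'(t)=t\beta_{1/t}$, the first claim follows.

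Jensen's inequality gives $\E e^{c_0|\xi|/K}\le e$, so $\E|\xi|^2\le CK^2$. It also shows that the denominator of $g$ is at least $e^{-CK^2/u}$. Now $g$ is the mean of $\xi$ under a tilted law, and $|y|/(u-1)\le c_0/2$. Under that law $e^{c_0|\xi|/2}$ has mean at most $e^{K+CK^2/u}\le e^{CK}$. Thus $|g|\le CK$, which gives the first bound.

For the second bound, write
\[
g=K\,G\Big(\frac{Ky}{u-1},\frac{K^2}{2u-2}\Big),
\]
where $G(z,\epsilon)$ is the mean of $\xi'=\xi/K$ after tilting by $e^{z\cdot\xi'-\epsilon|\xi'|^2}$. For $|z|\le c_0/2$ and $0\le\epsilon\le1$, the first two derivatives of $G$ are bounded in terms of $c_0$ and $d$. So $G(z,\epsilon)=\E[\xi'\xi'^T]z+O(|z|^2+\epsilon)$ there, which proves the claim in this range. Outside this range $K^2(|y|^2/u^2+1/u)\ge c$. The claim then follows from the first bound and from $|\eta y/u|\le C(K+K^3|y|^2/u^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coupling}]
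\emph{Step 1: construction.}
Let $B^n$ be an independent Brownian motion. Suppose that $B^{j+1}$ is a Brownian motion independent of $\cH_{j+1}$. Apply Lemma \ref{onestep}, conditionally on $\cH_j$, to $Y^j_u=\xi_j+B^{j+1}(u-1)$, and call the resulting function $\phi_j$. Fill in $[0,2]$ with an independent Brownian bridge. This gives a Brownian motion $B^j$ independent of $\cH_j$.

Put $W=B^0$ and $P^j(s)=M_j+B^j(s-j)$. Then $P^0=W$, and for $s\ge j+2$
\begin{equation}\label{D}
D_j(s):=P^{j+1}(s)-P^j(s)=(s-j)\int_{s-j}^\infty\phi_j(u,Y^j_u)\frac{du}{u^2},\qquad Y_u^j=P^{j+1}(j+u)-M_j .
\end{equation}

\emph{Step 2: four estimates.}
We may assume that $n$ is large. On $\mathcal E_A$ we have $K_j\le Ab$, by \eqref{M1} with $k=j+b$, and $H_q^*\le CL_q$, by \eqref{M2}. We claim that the following holds on $\mathcal E_A$, outside a set of probability $C/n$, for all $j$ and all $k\le n^3$:
\begin{gather}
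|\xi_j|\le Cb,\label{e1}\\
|B^j(u)|+|W(j+u)-W(j)|\le C\sqrt{u(b+\log u)}\qquad(u\ge1),\label{e2}\\
\mathcal N_k(W)^2:=\sum_qL_q\sup_{j\in I_{k,q},\,u\ge L_q}\frac{|W(j+u)-W(j)|^2}{u^2}\le Cb,\label{e3}\\
\max_i\Big|\sum_{j<i,\ j\le k-b}\frac{H_j\xi_j}{k-j}\Big|\le Cb.\label{e4}
\end{gather}
The first follows from \eqref{mart} and Markov's inequality. The second follows from Gaussian tail bounds.

For \eqref{e3}, let $O_l(f)=\sup\{|f(s)-f(k)|:s\ge0,\ |s-k|\le2L_l\}$. Then
\[
\mathcal N_k(f)^2\le4\sum_q\sum_{l\ge q}L_qL_l^{-2}O_l(f)^2 .
\]
This gives $\E\mathcal N_k(W)^2\le Cb$. By Hardy's inequality it also gives $\mathcal N_k(f)^2\le8\sum_lO_l(f)^2/L_l\le C\int|f'|^2$. Gaussian concentration for the seminorm $\mathcal N_k$ shows that \eqref{e3} fails with probability at most $n^{-5}$.

For \eqref{e4}, the matrices $a_j=H_j/(k-j)$ are $\cH_j$-measurable, and on $\mathcal E_A$ they are bounded by a constant. Replace them by $0$ when they exceed it. For a small constant $c$ and any unit vector $w$,
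\[
\log\E[e^{c\,w\cdot a_j\xi_j}|\cH_j]\le C\min(|a_j|^2K_j^2,K_j).
\]
Indeed, Jensen's inequality gives the bound $C|a_j|K_j$, and Taylor's formula gives $C|a_j|^2K_j^2$ when $|a_j|K_j\le1$. By \eqref{M1}--\eqref{M3} these bounds add up to at most $Cb$. The maximal inequality for the exponential supermartingale gives \eqref{e4} outside probability $n^{-5}$.

The rest of the argument is deterministic.

\emph{Step 3: the slopes.}
Let $\ell=L_{q_0}$, where $q_0$ is a large constant. The constants $C$ below do not depend on $q_0$, provided $n\ge\ell$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{slope}
|Y^j_u|\le C\sqrt{u(b+\log u)}\le c_0u/4\quad\text{and}\quad K_j\le u\qquad(u\ge\ell).
\end{equation}
So \eqref{phi} applies for $u\ge\ell$. Put
\[
\delta_i=\max_{j\le i}\ \sup_{s\ge j+\ell-1}|P^j(s)-W(s)| .
\]
By \eqref{phi} and \eqref{D}, $\delta_i\le\delta_{i-1}+Cb$. Since $M_j=P^j(j+\ell)-B^j(\ell)$, we also have
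\begin{equation}\label{MW}
|M_j-W(j)|\le\delta_j+C\sqrt{\ell b}.
\end{equation}
We will prove that
\begin{equation}\label{boot}
\delta_i\le C(b+\delta_i^2/\ell).
\end{equation}

It suffices to bound $\sum_{j<i}D_j(s)$ for $s\ge i+\ell-1$. If $s>n^3$, then \eqref{phi} and \eqref{slope} give $|D_j(s)|\le Cb^4n^{-3/2}$, which is enough. Otherwise let $k=\lfloor s\rfloor$. The sets $J_q=I_{k,q}\cap[0,i)$, $q\ge q_0$, partition $[0,i)$. For nonempty $J_q$ put
\[
\Theta_q=L_q^{-1/2}+\sup_{j\in J_q,\,u\ge L_q}|Y^j_u|/u,\qquad K_q^*=\sum_{j\in J_q\text{ heavy}}K_j .
\]
By \eqref{D} and \eqref{MW}, for $j<i$ and $u\ge\ell$,
\[
|Y^j_u|\le|W(j+u)-W(j)|+2\delta_i+C\sqrt{\ell b}.
\]
Together with \eqref{e3} this gives
\begin{equation}\label{Theta}
\sum_qL_q\Theta_q^2\le C(b+\delta_i^2/\ell).
\end{equation}

\emph{Step 4: summation by parts.}
Define
\[
\theta_j=\int_s^\infty\kappa_j(w)\big(P^{j+1}(w)-M_j\big)\,dw,\qquad \kappa_j(w)=\frac{s-j}{(w-j)^3}.
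\]
Then $|\theta_j|\le\Theta_q$ on $J_q$. By \eqref{phi} and \eqref{M2},
\begin{align}
\sum_{j\in J_q}D_j(s)&=\sum_{j\in J_q\text{ light}}\eta_j\theta_j+O(L_q\Theta_q^2+K_q^*),\label{lin}\\
\sum_{j\in J_q}\sup_{w\ge s}|D_j(w)|&\le C(L_q\Theta_q+K_q^*).\label{Dsum}
\end{align}
If $j,j+1\in J_q$, then $|\kappa_{j+1}-\kappa_j|\le C\kappa_j/L_q$. Hence
\[
\theta_{j+1}-\theta_j=\int_s^\infty\kappa_{j+1}(w)\big(D_{j+1}(w)-\xi_j\big)\,dw+O(\Theta_q/L_q),
\]
and $\int_s^\infty\kappa_{j+1}=1/(2(s-j-1))$. We sum by parts and use \eqref{Dsum} and $H_q^*\le CL_q$:
\[
\sum_{j\in J_q\text{ light}}\eta_j\theta_j=\sum_{j\in J_q,\ j<\max J_q}\frac{H_j\xi_j}{2(s-j-1)}+O(H_q^*\Theta_q+K_q^*).
\]
By \eqref{e1}, replacing $s-j-1$ with $k-j$ and including the last index costs $O(bH_q^*/L_q)$. Furthermore
\[
H_q^*\Theta_q+bH_q^*/L_q\le (H_q^*)^2/L_q+L_q\Theta_q^2+2^{-q}b .
\]
Now sum \eqref{lin} over $q$ and apply \eqref{M1}, \eqref{M3}, \eqref{e4} and \eqref{Theta}. This proves \eqref{boot}.

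Let $C_1$ be a common constant for \eqref{boot} and for $\delta_i\le\delta_{i-1}+Cb$, and take $2^{q_0}\ge9C_1^2$. If $\delta_{i-1}\le2C_1b$, then $\delta_i\le3C_1b$, and \eqref{boot} improves this to $\delta_i\le2C_1b$. As $\delta_0=0$, we get $\delta_n\le2C_1b$. The proposition follows from \eqref{MW}.
\end{proof}

The next lemma will be used to check \eqref{M3}.

\begin{lemma}\label{square}
Fix $k\le n^3$ and $A\ge1$. Let $(X_j)$ be real martingale differences with $|X_j|\le Ar_q^3$ for $j\in I_{k,q}$. Put $X_q^*=\max_i|\sum_{j\in I_{k,q},\,j\le i}X_j|$. Let $E_q$ be the event that the conditional variances of the $X_j$, $j\in I_{k,q}$, add up to at most $AL_q$. Then $\sum_q(X_q^*)^2/L_q\le C(A)\,b$ on $\bigcap_qE_q$, outside a set of probability $n^{-5}$.
\end{lemma}

\begin{proof}
Condition on the past of the window $I_{k,q}$. By Freedman's inequality \cite{Fr}, the event $E_q\cap\{X_q^*\ge x\}$ has probability at most $2\exp(-x^2/(2AL_q+2Ar_q^3x))$. So the variable
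\[
Y_q=\one_{E_q}\min\{(X_q^*)^2/L_q,\ L_q/r_q^6\}
\]
has a bounded conditional exponential moment. There are at most $Cb$ windows. Successive conditioning therefore gives $\sum_qY_q\le C'b$ outside probability $n^{-5}$.

If $L_q/r_q^6>C'b$, the minimum must be its first term. The remaining $q$ are bounded by a constant, and for them $(X_q^*)^2/L_q\le A^2r_q^6L_q\le Cb$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: noisy observations}

We apply (G3) with a small $\epsilon$, depending only on $d$ and $p$, which is chosen in Lemma \ref{drift}. Replacing $(\mathcal A,T,\psi)$ by $(\mathcal A^N,T^N,S_N)$ preserves (G1) and (G2). It is enough to treat the new system, because $\psi$ is bounded and Brownian motion oscillates by $O(\sqrt{\log n})$ on $[n,n+N]$. So we assume $N=1$.

Fix a smooth $\vartheta\ge0$, supported in $[-1,1]^d$, with $\sum_{z\in\Z^d}\vartheta(\cdot-z)=1$. Write $\vartheta(y)=\int\hat\vartheta(t)e^{it\cdot y}dt$. Let $h=1+\sup|\psi|$, and draw $(\omega,x)$ from $\P\times\nu$. Given $(\omega,x)$, let $Z_1,Z_2,\ldots\in\Z^d$ be independent, with $Z_j=z$ with probability $\vartheta(S_j/h-z)$. Put $Z_0=0$ and
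\begin{gather*}
x_j=T_\omega^jx,\qquad y_j=S_j/h-Z_j\in[-1,1]^d,\\
\cF_j=\sigma(\omega_0,\dots,\omega_{j-1},Z_0,\dots,Z_j),\qquad\cG_j=\cF_j\vee\sigma(\omega).
\end{gather*}
The sequence $\sigma^j\omega$ is independent of $\cF_j\vee\sigma(x)$. By Bayes' formula there are $\cF_j$-measurable functions $\rho_j^t\in L^1(m)$, continuous in $t\in\R^d$ and with $\|\rho_j^t\|_{L^1}\le1$, such that
\[
\E[e^{it\cdot y_j}g(x_j)|\cG_j]=\int g\,\rho_j^t\,dm\qquad(g\in L^\infty).
\]
As in Dolgopyat's work \cite{D}, we measure them in a norm that depends on the frequency. Let $\langle t\rangle=1+|t|$, $R(t)=R_0\langle t\rangle$ and $p'=p+d+1$. Put
\[
V_j=1+\|\L_\omega^jv\|_{(R_0)}+\int_{\R^d}\langle t\rangle^{-p'}\|\rho_j^t\|_{(R(t))}\,dt .
\]
Since $\rho_0^t=v$, the number $V_0$ is finite.

\begin{lemma}\label{drift}
If $\epsilon$ is small, then $\E[V_{j+1}|\cF_j]\le V_j/4+C$.
\end{lemma}

\begin{proof}
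The increment $z=Z_{j+1}-Z_j$ takes at most $7^d$ values. Let $\pi_z$ be its conditional law given $\cG_j$. On the event that the increment equals $z$, we have $y_{j+1}=y_j+\psi_{\omega_j}(x_j)/h-z$ and
\[
\pi_z\,\rho_{j+1}^t=\int\hat\vartheta(t')e^{-i(t+t')\cdot z}\,\L_{\omega_j}\big(e^{i(t+t')\cdot\psi_{\omega_j}/h}\rho_j^{t+t'}\big)\,dt' .
\]
By \eqref{compare},
\[
\langle t\rangle^{-p'}\|u\|_{(R(t))}\le\langle t'\rangle^{p'+1}\langle t+t'\rangle^{-p'}\|u\|_{(R(t+t'))}.
\]
Take norms, sum over $z$, integrate in $t$, and average over $\omega_j$ using (G3). The conditional expectation of the integral in $V_{j+1}$ is then at most
\[
C_*\int\langle t\rangle^{-p'}\big(\epsilon\|\rho_j^t\|_{(R(t))}+R(t)^p\big)\,dt,\qquad C_*=7^d\int|\hat\vartheta(t')|\langle t'\rangle^{p'+1}dt'.
\]
The constant $C_*$ depends only on $d$ and $p$. Choose $\epsilon=1/(4+4C_*)$. For the term $\|\L_\omega^{j+1}v\|_{(R_0)}$, use (G3) with $t=0$.
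\end{proof}

In particular, $\E[V_i|\cF_j]\le CV_j$ for $i\ge j$.

We say that a random pair $(y,x)\in[-h,h]^d\times X$ has \emph{size at most $V$} if the measures $g\mapsto E[g(x)]$ and $g\mapsto E[y^ig(x)]$, $1\le i\le d$, have densities of norm $\|\cdot\|$ at most $V$. On $[-1,1]^d$, the functions $1$ and $y^i$ agree with Fourier integrals of Schwartz functions. So \eqref{compare} shows that
\begin{equation}\label{size}
\text{given $\cG_j$, the pair $(hy_j,x_j)$ has size at most $CV_j$.}
\end{equation}

\begin{lemma}\label{memory}
Take two pairs of size at most $V$, independent of $\omega$. For fixed $\omega$, let $Q_n$ and $Q_n'$ be the covariance matrices of $y+S_n(\omega,x)$ for the two pairs. Then
\[
\E\big|(Q_{n+1}-Q_n)-(Q'_{n+1}-Q'_n)\big|\le CVe^{-\lambda n/3}.
\]
\end{lemma}

\begin{proof}
We have $\L_\omega^n\one-\L_{\sigma\omega}^{n-1}\one=\L_{\sigma\omega}^{n-1}(\L_{\omega_0}\one-\one)$. So (G1) and (G2) give $\E\|\L_\omega^nu\|\le C\|u\|$ for all $u$.

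Let $u_l$ and $u'_l$ be the two densities of $T_\omega^lx$, and let $A_l=\psi_{\omega_l}(T_\omega^lx)$. The increment $Q_{n+1}-Q_n$ is a sum of covariances of $A_n$ with $y$ and with $A_l$, $l\le n$. Coordinate by coordinate,
\[
\Cov(A_l,A_n)=\int\psi_{\omega_n}\,\L_{\sigma^l\omega}^{n-l}\big((\psi_{\omega_l}-EA_l)u_l\big)\,dm .
\]
The function to which the operator is applied has integral zero. So the expected modulus is at most $CVe^{-\lambda(n-l)}$. In the same way, the covariance with $y$ has expected modulus at most $CVe^{-\lambda n}$. These bounds hold for both pairs, and we use them for $l\le n/2$.

For $l>n/2$, note that $EA_l$, $EA_n$ and $E[A_lA_n^T]$ are bounded, and linear in $u_l$. Passing to the other pair changes each of them, in expectation, by at most $C\,\E\|u_l-u_l'\|\le CVe^{-\lambda l}$. Summing over $l$ proves the lemma.
\end{proof}

For $n>j$ let $Q_j^n=\Cov_m(S_{n-j}(\sigma^j\omega,\cdot))$, and let $Q_j^n=0$ for $n\le j$. For $l\le n$ put
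\[
\gamma_{l,n}=(Q_l^{n+1}-Q_l^n)-(Q_{l+1}^{n+1}-Q_{l+1}^n).
\]
This is a function of $\omega_l,\dots,\omega_n$, and $Q_j^n=\sum_{j\le l\le n'<n}\gamma_{l,n'}$. Condition on $\omega_l$ and apply Lemma \ref{memory} to the pairs $(\psi_{\omega_l}(x),T_{\omega_l}x)$ and $(0,x)$, where $x$ has law $m$. This gives the second of the bounds
\begin{equation}\label{gamma}
|\gamma_{l,n}|\le C(n-l+1),\qquad\E|\gamma_{l,n}|\le Ce^{-\lambda(n-l)/3}.
\end{equation}
The first holds because $\psi$ is bounded. Define
\[
\Gamma_l^{(r)}=\sum_{n=l}^{l+r}\gamma_{l,n},\qquad\Gamma_l=\sum_{n\ge l}\gamma_{l,n},\qquad\Sigma^2=\E\Gamma_0 .
\]

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
We have $Q_0^n=\sum_{l<n}\Gamma_0^{(n-1-l)}\circ\sigma^l$. By \eqref{gamma} and Maker's form of the ergodic theorem, $Q_0^n/n\to\Sigma^2$ almost surely. Also $\E Q_0^n=n\Sigma^2+O(1)$. By Lemma \ref{memory}, $\sup_n|\Cov_\nu(S_n)-Q_0^n|$ is integrable. Both claims follow.
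\end{proof}

From now on $\Sigma^2$ is positive definite. The estimates above survive a linear change of coordinates in $\R^d$, so we take $\Sigma^2=\Id$.

\subsection{Proof of Theorem \ref{main}: good times}

For $n\ge j$ put
\begin{gather*}
M_j^n=\E[\bar S_n|\cG_j],\qquad U_j^n=\Cov(S_n|\cG_j)-Q_j^n,\\
\beta_{j,n}=|M_j^{n+1}-M_j^n|+|U_j^{n+1}-U_j^n|+\sum_{j\le l\le(j+n)/2}|\gamma_{l,n}| .
\end{gather*}
The variable $\beta_{j,n}$ is measurable for both $\cG_j$ and $\cF_{n+1}$. Its first term is the modulus of $\int\psi_{\omega_n}\L_{\sigma^j\omega}^{n-j}(\rho_j^0-\L_\omega^jv)\,dm$. So (G2), \eqref{size}, Lemma \ref{memory} and \eqref{gamma} give
\begin{equation}\label{beta}
\E[\beta_{j,n}|\cF_j]\le CV_je^{-2\kappa(n-j)},\qquad\kappa=\lambda/12 .
\end{equation}

Choose $V_*$ so that $\E[V_{j+1}|\cF_j]\le V_j/2$ when $V_j>V_*$, and let $B_*$ be a large constant. Call a time $j$ \emph{good} if
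\[
V_j\le V_*\quad\text{and}\quad\beta_{j,n}\le B_*e^{-\kappa(n-j)}\ \text{ for all }n\ge j .
\]
This event belongs to $\cG_j$. Recall that $S_j-hZ_j$ is bounded. Hence, at a good time, $M_j^n-\bar S_j$ and $U_j^n$ are bounded by a constant, and the limits $M_j^\infty$ and $U_j^\infty$ exist. Moreover,
\begin{equation}\label{tailgamma}
\sum_{j\le l<j+r}\ \sum_{n>l+r}|\gamma_{l,n}|\le Ce^{-\kappa r}\qquad(j\text{ good},\ r\ge1).
\end{equation}

Goodness depends on the whole future of $\omega$. We find good times by restarting after each failure, as is done for regeneration times in \cite{SZ}.

\begin{lemma}\label{blocks}
If $B_*$ is large, there are $(\cG_j)$-stopping times $t_0<t_1<\cdots$, all good, with the following properties. Write $J_i=[t_i,t_{i+1})$ and $\tau_i=|J_i|$.
\begin{enumerate}
\item The time $t_0$ has an exponential moment.
\item There are $\cG_{t_i}$-measurable integers $1\le\varrho_i\le\tau_i$ such that
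\begin{equation}\label{tau}
\P(\tau_i=r|\cG_{t_i})\le e^{-cr}\quad\text{for }r\ge2\varrho_i .
\end{equation}
\item For all deterministic weights $0\le w(J)\le c|J|$ on finite intervals of integers,
\begin{equation}\label{peierls}
\E\exp\sum_iw(J_i)\le\exp\Big(C\sum_Jw(J)e^{-c|J|}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from a time $j$, let $j_1\ge j$ be the first time at which $V\le V_*$. If $j_1$ is good, stop. Otherwise let $n$ be the first index with $\beta_{j_1,n}>B_*e^{-\kappa(n-j_1)}$, and start again from $n+1$. This defines $(\cF_j)$-stopping times $j_1<j_2<\cdots$, which we call \emph{trials}. Those not reached are infinite.

Since $V\ge1$, the choice of $V_*$ gives $\E[2^{j_1-j}|\cF_j]\le V_j$. By \eqref{beta}, the trial $j_i$ fails at index $n$ with conditional probability at most $CB_*^{-1}e^{-\kappa(n-j_i)}$. Fix $0<c_1<\min(\kappa,\log2)/2$. The Cauchy--Schwarz inequality gives
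\[
\E\big[e^{c_1(j_{i+1}-j_i)}\one_{j_{i+1}<\infty}\big|\cF_{j_i}\big]\le CB_*^{-1/2}\sum_{r\ge0}e^{c_1r-\kappa r/2}\le\tfrac12
\]
for large $B_*$. So the procedure stops at a good time $G(j)$, which is a $(\cG_j)$-stopping time. Moreover, the event that $n$ is a trial lies in $\cF_n$, and given $\cF_j$ it has probability at most $2V_je^{-c_1(n-j)}$. We put $t_0=G(0)$, which proves the first claim.

Let $F_{j,r}\in\cF_{j+r}$ be the event that $j+r$ is a trial of the procedure started at some time in $[j,j+r/2]$. Then $\P(F_{j,r}|\cF_j)\le CV_je^{-c_1r/2}$. The event
\[
F'_{j,r}=\{\P(F_{j,r}|\cG_j)>e^{-c_1r/4}\}
\]
belongs to $\cG_j$. It also belongs to $\cF_{j+r}$, because $\sigma^{j+r}\omega$ is independent of $\cF_{j+r}$. Markov's inequality gives $\P(F'_{j,r}|\cF_j)\le CV_je^{-c_1r/4}$.

If $t_i=j$, let $\varrho_i$ be the largest $r\ge1$ for which $F'_{j,r}$ occurs, or $1$ if there is none. Put $t_{i+1}=G(j+\varrho_i)$. If $\tau_i=r\ge2\varrho_i$, then $F_{j,r}$ occurs and $F'_{j,r}$ does not. This proves \eqref{tau}.

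If $[j,j+r)$ is one of the $J_i$ and $r\ge2$, then the event
\[
\{V_j\le V_*\}\cap\Big(F_{j,r}\cup\bigcup_{r/2<r'\le r}F'_{j,r'}\Big)\in\cF_{j+r}
\]
occurs. Given $\cF_j$, it has probability at most $Ce^{-2cr}$, where $c=c_1/16$. For $r=1$ we use the sure event instead. By successive conditioning, given disjoint intervals $J$ all appear among the $J_i$ with probability at most $\prod_JCe^{-2c|J|}$. To obtain \eqref{peierls}, expand the product
\[
\prod_J\big(1+(e^{w(J)}-1)\one_{\{J\text{ is one of the }J_i\}}\big)
\]
and use $e^{w(J)}-1\le w(J)e^{c|J|}$.
\end{proof}

Put
\[
\chi_i=M^\infty_{t_{i+1}}-M^\infty_{t_i},\qquad
\zeta_i=U^\infty_{t_i}-U^\infty_{t_{i+1}}+\sum_{l\in J_i}\Gamma_l .
\]

\begin{lemma}\label{decomp}
We have $|\chi_i|\le C\tau_i$ and $|\zeta_i|\le C\tau_i^3$. Moreover,
\[
\E[\chi_i|\cG_{t_i}]=0,\qquad\E[\chi_i\chi_i^T|\cG_{t_i}]=\E[\zeta_i|\cG_{t_i}].
\]
\end{lemma}

\begin{proof}
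By \eqref{gamma} and \eqref{tailgamma}, $\sum_{l\in J_i}\sum_{n\ge l}|\gamma_{l,n}|\le C\tau_i^3$. The two bounds follow, since $t_i$ and $t_{i+1}$ are good.

Work on $\{t_i=j\}$. For $n\ge j$ put
\[
\chi^n=\E[\bar S_n|\cG_{t_{i+1}}]-\E[\bar S_n|\cG_j],\qquad
\zeta^n=\Cov(S_n|\cG_j)-\Cov(S_n|\cG_{t_{i+1}}).
\]
The two identities hold for $\chi^n$ and $\zeta^n$, by the law of total covariance. These variables converge to $\chi_i$ and $\zeta_i$. They are bounded by $C\tau_i$ and $C\tau_i^3$: for $n\ge t_{i+1}$ this follows as above, and for $n<t_{i+1}$ we use $|S_n-S_j|\le C(n-j)\le C\tau_i$. By \eqref{tau}, dominated convergence applies.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

Let $t(j)$ be the first $t_i\ge j$, and let $\cH_j=\cG_{t(j)}$. Define
\[
(\xi_j,K_j)=\begin{cases}(\chi_i,\ C_2\varrho_i)&\text{if }j=t_i,\\ (0,\ 1)&\text{if $j$ is none of the }t_i.\end{cases}
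\]
By \eqref{tau} and Lemma \ref{decomp}, condition \eqref{mart} holds for a small $c_0$ and a large $C_2\ge2$. Also
\begin{equation}\label{SM}
\Big|\bar S_j-\sum_{i<j}\xi_i\Big|\le C\big(1+t_0+t(j)-j\big).
\end{equation}

\begin{lemma}\label{verify}
There is a constant $A$ with the following property. Whenever $0\le n'\le n$, the event $\mathcal E_A$ for the sequence $(\xi_{n'+j})_{0\le j<n}$ has probability at least $1-C/n$.
\end{lemma}

\begin{proof}
Fix $k\le n^3$, and write $I_q$ for the window $I_{k,q}$ translated by $n'$. Each statement below holds outside a set of probability $Cn^{-5}$, so that we can sum over $k$.

\emph{Sizes of the blocks.} By Lemma \ref{blocks}, $t_0\le Cb$, and every block $J_i$ that starts before $2n$ has length at most $Cb$. Call a block starting in $I_q$ \emph{long} if $C_2\tau_i>r_q$. Apply \eqref{peierls} with $w(J)=c|J|\one_{\{C_2|J|>r_q\}}$ for $J$ starting in $I_q$. Since $\sum_qL_qe^{-cr_q}\le Cb$ for any fixed $c>0$, we get
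\begin{equation}\label{long}
\sum_{J_i\text{ long}}\tau_i\le Cb .
\end{equation}
A heavy index starts a long block, and $K_{t_i}\le C_2\tau_i$. So \eqref{M1} holds.

Next fix $q$ and take $w(J)=c\,r_q^{-5}\min(|J|,r_q)^6$ for $J$ starting in $I_q$. This gives
\begin{equation}\label{six}
\sum_{j\in I_q\text{ light}}K_j^6\le C(L_q+br_q^5)\le CL_q ,
\end{equation}
and hence \eqref{M2}.

\emph{Decomposition of the bracket.} Write $r=r_q$. For $t_i\in I_q$ put
\[
\hat\zeta_i=\zeta_i\one_{\{K_{t_i}\le r,\ \tau_i\le r\}},\qquad X_{t_i}=\E[\hat\zeta_i|\cG_{t_i}]-\hat\zeta_i .
\]
Put $X_j=0$ at all other times. If $t_i$ is light, then $r\ge2\varrho_i$, and \eqref{tau} gives
\[
\E[\zeta_i|\cG_{t_i}]=X_{t_i}+\hat\zeta_i+O(e^{-cr}).
\]
If $t_i$ is heavy, then $X_{t_i}=\hat\zeta_i=0$. By \eqref{tailgamma} and $|\Gamma_l^{(r)}|\le Cr^2$,
\[
\hat\zeta_i=U^\infty_{t_i}-U^\infty_{t_{i+1}}+\sum_{l\in J_i}\Gamma_l^{(r)}+O\big(e^{-cr}+r^2\tau_i\one_{\{J_i\text{ long}\}}\big).
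\]

Let $J$ be an initial segment of $I_q$, and sum over the blocks that start in $J$. The terms $U^\infty$ telescope. The union of these blocks differs from $J$ by at most $Cb$ points, and $J$ has at most $Cb$ heavy indices. Also $\E\Gamma_l^{(r)}=\Id+O(e^{-cr})$. With \eqref{long} and Lemma \ref{decomp} we obtain
\begin{equation}\label{bracket}
\sum_{j\in J\text{ light}}\eta_j=\sum_{j\in J}X_j+\sum_{l\in J}\big(\Gamma_l^{(r)}-\E\Gamma_l^{(r)}\big)+O(br^2+L_qe^{-cr}).
\end{equation}

The second sum on the right depends only on $\omega$. Extend $\omega$ to a two-sided independent sequence, and put
\[
X'_j=\sum_{l=j-r}^j\Big(\E[\Gamma_l^{(r)}|\omega_i,\ i\le j]-\E[\Gamma_l^{(r)}|\omega_i,\ i<j]\Big).
\]
As $\Gamma_l^{(r)}$ depends only on $\omega_l,\dots,\omega_{l+r}$, that sum equals $\sum_{j\in J}X'_j+O(r^4)$. The error terms are harmless for \eqref{M3}, because
\[
\sum_q(br_q^4+L_qe^{-cr_q})^2/L_q\le Cb .
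\]

\emph{The two martingales.} It remains to apply Lemma \ref{square} to the entries of $X_j$ and $X'_j$. Both sequences are martingale differences bounded by $Cr^3$ on $I_q$. By \eqref{tau}, the conditional variance of $X_j$ is at most $CK_j^6$ for light $j$, and it is zero otherwise. So \eqref{six} gives the required bound.

For $X'_j$, the bounds \eqref{gamma} give
\[
\|X'_j\|_{L^2}\le C\sum_{i\ge0}(i+1)\|\gamma_{0,i}\|_{L^2}\le C.
\]
The conditional variance of $X'_j$ is a function of $\omega_{j-r},\dots,\omega_{j-1}$, bounded by $Cr^6$. Apply Hoeffding's inequality in each residue class modulo $r$. For large $C'$, the conditional variances over $I_q$ add up to at most $C'L_q$ outside probability $r\exp(-cC'L_q/r^{13})\le n^{-6}$. This proves \eqref{M3}.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Let $n_0=0$ and $n_i=2^{2^i}$ for $i\ge1$. Apply Proposition \ref{coupling} to $(\xi_j)_{n_i\le j<n_{i+1}}$, with new auxiliary variables for each $i$. The $i$-th Brownian motion is independent of $\cH_{n_i}$ together with the earlier auxiliary variables. These determine $\omega$ and all the earlier Brownian motions. Concatenating the pieces therefore gives a Brownian motion $W$ independent of $\omega$.

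By Lemma \ref{verify} and the Borel--Cantelli lemma, the error on the $i$-th piece is at most $C2^i$ for all large $i$. If $n_i\le n<n_{i+1}$, the errors up to time $n$ add up to at most $C\log n$ plus a finite random constant. By Lemma \ref{blocks}, almost surely $t(n)-n\le C\log n$ for large $n$. Now \eqref{SM} gives \eqref{asip}. The quenched statement follows by conditioning on $\omega$.
\end{proof}

\section{Coexpanding on average diffeomorphisms}\label{diffeo}

We prove Theorem \ref{appl} for Example \ref{ex1}. Here $\L_Fu=u\circ F^{-1}$ is unitary on $L^2$. The idea that coexpansion contracts high frequencies in a Sobolev space of small negative order comes from \cite{BFP,DD2}, where it is carried out with pseudodifferential operators. We give a version for $C^1$ maps, and then show that low frequencies need no further hypothesis.

Expand $|\hat T_\omega^N\xi|^{-2s}$ to second order in $s$, and use \eqref{coexp} and independence. For a small $0<s<\alpha/2$ this gives
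\begin{equation}\label{moment}
\E|\hat T_\omega^n\xi|^{-2s}\le Ce^{-cn}|\xi|^{-2s}.
\end{equation}
Let $\Delta\ge0$ be the Laplacian, and put
\[
\|u\|_{(R)}=\|(R^{2/s}+\Delta)^{-s/2}u\|_{L^2}.
\]
These are norms on $H^{-s}$, and they satisfy \eqref{compare}. In the three lemmas below $u$ is real and in $L^2$. The resulting bounds extend to complex $u\in L^1\cap H^{-s}$ by taking real and imaginary parts and smoothing with the heat kernel. For $r>0$ let
\[
G_r(u)=\langle(1+r^2\Delta)^{-1}u,u\rangle=\sup_{g\in H^1}\big(2\langle u,g\rangle-\|g\|_{L^2}^2-r^2\|dg\|_{L^2}^2\big).
\]

\begin{lemma}\label{egorov}
Let $\mathcal K$ be a compact set of volume-preserving $C^1$ diffeomorphisms. There are $C,r_0>0$ and, for each $u$, a measure $\mathfrak m_u$ on $T^*X$ of mass $\|u\|_{L^2}^2$ such that
\[
\int\frac{d\mathfrak m_u(\xi)}{1+Cr^2+4r^2|\hat F\xi|^2}\le G_r(\L_Fu)\le\int\frac{d\mathfrak m_u(\xi)}{1-Cr^2+\frac12r^2|\hat F\xi|^2}
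\]
for all $F\in\mathcal K$ and $r\le r_0$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts $U_i\ni x_i$ that send $m$ to Lebesgue measure. Take them so small that, in coordinates, $|\hat F(x,\xi)|^2/|\hat F(x_i,\xi)|^2\in[\frac12,2]$ for all $x\in U_i$, $\xi\ne0$ and $F\in\mathcal K$. Choose smooth $\varphi_i$ supported in $U_i$ with $\sum\varphi_i^2=1$. Using the unitary Fourier transform, let
\[
\mathfrak m_u=\sum_i\delta_{x_i}\otimes|\widehat{\varphi_iu}(\xi)|^2d\xi.
\]
A change of variables gives
\[
G_r(\L_Fu)=\sup_g\Big(2\langle u,g\rangle-\|g\|_{L^2}^2-r^2\int|\hat F\,dg|^2dm\Big).
\]

For the upper bound put $g_i=\varphi_ig$. Then $\sum|\hat F\,dg_i|^2=|\hat F\,dg|^2+g^2\sum|\hat F\,d\varphi_i|^2$. So the expression in brackets is at most
\[
\sum_i\int\Big(2\varphi_iu\,g_i-(1-Cr^2)g_i^2-\tfrac12r^2|\hat F(x_i,dg_i)|^2\Big).
\]
Maximize each term over all Euclidean $H^1$ functions, using Plancherel's theorem.

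For the lower bound take arbitrary Euclidean $H^1$ functions $g_i$, and put $g=\sum\varphi_ig_i$. By the Cauchy--Schwarz inequality,
\[
g^2\le\sum\one_{U_i}g_i^2,\qquad|\hat F\,dg|^2\le\sum\one_{U_i}\big(4|\hat F(x_i,dg_i)|^2+Cg_i^2\big).
\]
Maximize over the $g_i$ in the same way.
\end{proof}

Integrate these bounds against $r^{2s-1}dr$ over $(0,R^{-1/s})$. For $R\ge R_1=R_1(\mathcal K)$ we obtain
\begin{equation}\label{symbol}
\|\L_Fu\|_{(R)}^2\asymp\int(R^{2/s}+|\hat F\xi|^2)^{-s}\,d\mathfrak m_u,
\end{equation}
with constants that depend only on $s$.

Given $\epsilon'>0$, choose $N$ so that the factor in \eqref{moment} is at most $\epsilon'$. Let $\mathcal K$ consist of the identity and all the maps $T_\omega^N$. For large $R$,
\[
\E(R^{2/s}+|\hat T_\omega^N\xi|^2)^{-s}\le\min(R^{-2},\epsilon'|\xi|^{-2s})\le2\epsilon'(R_1^{2/s}+|\xi|^2)^{-s}.
\]
So \eqref{symbol} gives $\E\|\L_\omega^Nu\|_{(R)}^2\le C(s)\epsilon'\|u\|_{(R_1)}^2$. Let $\Pi_R$ be the spectral projection onto $\{\Delta\le R^{2/s}\}$. If $\Pi_Ru=0$, then $\|u\|_{(R_1)}^2\le2\|u\|_{(R)}^2$. Hence, for each $\epsilon>0$, there is $N$ such that for all large $R$
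\begin{equation}\label{high}
\E\|\L_\omega^Nu\|_{(R)}^2\le\epsilon^2\|u\|_{(R)}^2\quad\text{whenever }\Pi_Ru=0 .
\end{equation}

\begin{lemma}\label{rigid}
Let $E\subset H^s$ be a finite-dimensional space, and suppose that $\L_\omega^NE=E$ almost surely for some $N$. Then $E$ consists of constants.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an $L^2$-orthonormal basis of $E$, and put $\Phi(r)=\sum_i(1-G_r(e_i))$. This does not depend on the basis. Since $E\subset H^s$, we have $\Phi(r)\le Cr^{2s}$.

Fix $\Lambda$ with $\Lambda^{2s}\ge4$. By \eqref{moment}, there is a multiple $n$ of $N$ such that $\P(|\hat T_\omega^n\xi|\ge3\Lambda|\xi|)\ge1/2$ for every $\xi$. Apply Lemma \ref{egorov} to the identity and the maps $T_\omega^n$. For $\|u\|_{L^2}=1$ and small $r$,
\[
1-\E G_r(\L_\omega^nu)\ge\frac12\int\frac{4\Lambda^2r^2|\xi|^2}{1+4\Lambda^2r^2|\xi|^2}\,d\mathfrak m_u-Cr^2\ge\frac12\big(1-G_{\Lambda r}(u)\big)-C'r^2 .
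\]
Almost surely $(\L_\omega^ne_i)$ is again an orthonormal basis of $E$. So $\Phi(\Lambda r)\le2\Phi(r)+Cr^2$. Iterating gives $\Phi(r)\le2^j\Phi(\Lambda^{-j}r)+Cr^2$, and the first term tends to $0$ as $j\to\infty$. Thus $\Phi(r)\le Cr^2$, and $E\subset H^1$ by monotone convergence.

The sum $\sum\|de_i\|_{L^2}^2$ is also independent of the basis. Therefore
\[
\sum_i\|de_i\|_{L^2}^2=\E\sum_i\int|\hat T_\omega^n\,de_i|^2dm\ge\tfrac92\Lambda^2\sum_i\|de_i\|_{L^2}^2 .
\]
So every $de_i$ vanishes, and $X$ is connected.
\end{proof}

\begin{lemma}\label{gap}
There are $C,\lambda>0$ such that $\E\|\L_\omega^nu\|^2\le Ce^{-2\lambda n}\|u\|^2$ whenever $\int u\,dm=0$.
\end{lemma}

\begin{proof}
We use an argument of Krein--Rutman type. Fix $N$ and $R$ for which \eqref{high} holds with $\epsilon=1/2$. Consider bounded quadratic forms on the mean zero part of $(H^{-s},\|\cdot\|_{(R)})$. Write $|\mathfrak q|$ for the norm of a form, and put
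\[
\mathcal T\mathfrak q(u)=\E\,\mathfrak q(\L_\omega^Nu),\qquad \mathfrak q_0=\|\cdot\|_{(R)}^2,\qquad z=\lim_n|\mathcal T^n\mathfrak q_0|^{1/n}.
\]
We have to show that $z<1$. Suppose that $z\ge1$.

For $t>z$ let $\mathfrak q_t=\sum_{n\ge0}t^{-n}\mathcal T^n\mathfrak q_0$. Then
\[
\mathcal T\mathfrak q_t=t(\mathfrak q_t-\mathfrak q_0)\le t(1-1/|\mathfrak q_t|)\,\mathfrak q_t .
\]
So $z\le t(1-1/|\mathfrak q_t|)$, and $|\mathfrak q_t|\to\infty$ as $t\downarrow z$. Along a sequence, $\mathfrak q_t/|\mathfrak q_t|$ converges pointwise to a form $\mathfrak q\ge0$ with $\mathcal T\mathfrak q=z\mathfrak q$.

By \eqref{high}, $\mathfrak q_t\le1+|\mathfrak q_t|/4$ on unit vectors in $\ker\Pi_R$. The triangle inequality for $\mathfrak q_t^{1/2}$ shows that $\mathfrak q_t/|\mathfrak q_t|$ has norm at least $1/4-o(1)$ on the range of $\Pi_R$. This range is finite-dimensional, so $\mathfrak q\ne0$.

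On mean zero functions in $L^2$ we have $\mathfrak q(u)=\langle Qu,u\rangle$, where $Q$ is compact, nonnegative and nonzero, with range in $H^s$. Let $E$ be the eigenspace of its largest eigenvalue $\varsigma>0$. For an $L^2$-unit vector $u\in E$,
\[
z\varsigma=\E\langle Q\L_\omega^Nu,\L_\omega^Nu\rangle\le\varsigma .
\]
Since $z\ge1$, equality holds, and $\L_\omega^Nu\in E$ almost surely. But $E$ is a nonzero space of mean zero functions. This contradicts Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl} for Example \ref{ex1}]
Lemma \ref{gap} gives (G2). The norm dual to $\|\cdot\|_{(R)}$ is equivalent, uniformly in $R$, to $R\|g\|_{L^2}+[g]_s$, where
\[
[g]_s^2=\iint\frac{|g(x)-g(y)|^2}{\operatorname{dist}(x,y)^{\dim X+2s}}\,dm(x)\,dm(y).
\]
This shows that the $\L_a$ are uniformly bounded. If $|f|_\alpha$ denotes the H\"older seminorm, then $[fg]_s\le\|f\|_\infty[g]_s+C|f|_\alpha\|g\|_{L^2}$. By duality,
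\[
\|fu\|_{(R)}\le C\big(\|f\|_\infty+|f|_\alpha/R\big)\|u\|_{(R)},
\]
and (G1) follows.

Finally, $\L_\omega^N(e^{it\cdot S_N}u)=f\,\L_\omega^Nu$, where $|f|=1$ and $|f|_\alpha\le C_N|t|$. For $R\ge C_N|t|$, its norm is at most $C\|\L_\omega^Nu\|_{(R)}$, with $C$ independent of $N$. Apply \eqref{high} to $u-\Pi_Ru$. For the other part, Sobolev embedding gives
\[
\|\L_\omega^N\Pi_Ru\|_{(R)}\le\|\Pi_Ru\|_{L^2}\le CR^{\dim X/s}\|u\|_{L^1}.
\]
This proves (G3) with $p=1+\dim X/s$.
\end{proof}

\section{Appendix A: sharpness of the error}

The first bound below is the argument of Erd\H os and R\'enyi \cite{ER}. The second explains why we do not match the quenched variances.

\begin{proposition}
\begin{enumerate}
\item In Theorem \ref{main}, suppose that $\Sigma^2\ne0$. Any coupling with a Brownian motion $W$ of covariance $\Sigma^2$ satisfies $\limsup_n|\bar S_n-W_n|/\log n>0$ almost surely.
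\item Choose the doubling map or the identity of $[0,1]$, each with probability $1/2$. Let $\psi=\one_{[0,1/2)}-\one_{[1/2,1]}$ and $\nu=m$. For almost every $\omega$ the following holds. If $(G_n)$ is a centered Gaussian process with independent increments and $\Var G_n=\Var_mS_n(\omega,\cdot)$ for all $n$, then in any coupling
\[
\limsup_{n\to\infty}|S_n-G_n|/(\log n)^{3/2}>0\quad\text{almost surely.}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Among $\lfloor\sqrt n\rfloor$ independent centered Gaussian variables of variance at least $\varsigma^2$, one has modulus at least $\varsigma\sqrt{\log n}/2$, outside a set whose probability is summable in $n$.

For the first claim, take $\lfloor\sqrt n\rfloor$ disjoint intervals of length $\lceil\epsilon\log n\rceil$ in $[0,n]$. Across one of them $W$ moves by at least $c\sqrt\epsilon\log n$, while $\bar S$ moves by at most $C\epsilon\log n$. Choose $\epsilon$ small.

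For the second claim, let $l=\lfloor\frac14\log_2n\rfloor$. For almost every $\omega$ and large $n$, the interval $[0,n]$ contains $\lfloor\sqrt n\rfloor$ disjoint runs of $l$ identity maps. All correlations of $\psi$ equal $0$ or $1$, so $\Var_mS_j$ increases by at least $l^2$ across each run. Thus $G$ moves by at least $l\sqrt{\log n}/2$ across one of the runs, while $S$ moves by $l$.
\end{proof}

The system in the second claim is an instance of Example \ref{ex2} with $\Sigma^2\ge1$, so it satisfies \eqref{asip}.

\section{Appendix B: Lasota--Yorke cocycles}

We prove Theorem \ref{appl} for Example \ref{ex2}. The expected $BV$ norms of the transfer operators may grow, so we interpolate between $L^1$ and $BV$. For a small $s>0$ put $|g|_R=\|g\|_{L^1}+\var(g)/R$ and
\[
\|u\|_{(R)}=\sup_{0<\delta\le1}\delta^{-s}\inf_{g\in BV}\big(\|u-g\|_{L^1}+\delta|g|_R\big).
\]
These norms are lower semicontinuous, are finite on $BV$, dominate $\|\cdot\|_{L^1}$ and satisfy \eqref{compare}. The infimum is at most $\delta^s\|u\|_{(R)}$ for every $\delta>0$. So an operator with norm at most $B_0$ on $L^1$ and at most $B_1$ on $BV$ has norm at most $B_0^{1-s}B_1^s$ for $\|\cdot\|$. This gives (G1).

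Let $N_n(\omega)$ be the norm of $\L_\omega^n$ on the functions in $BV$ with integral zero. By \cite[Section 2.3]{DHS}, which rests on \cite{B,DS}, there is $c>0$ with $\sup_ne^{cn}N_n<\infty$ almost surely. Since $n^{-1}\log N_n$ is bounded above, Fatou's lemma gives $\E\log N_n<0$ for some $n$. Then $\E N_n^s<1$ for all small $s$. By submultiplicativity and independence, $\E N_n^s$ decays exponentially. Interpolating the operator $u\mapsto\L_\omega^n(u-\int u\,dm)$ gives (G2).

For (G3), divide $[0,1]$ into intervals on which $T_\omega^N$ is monotone and $C^2$ and $S_N$ is Lipschitz. On each of them the weight $e^{it\cdot S_N}/|(T_\omega^N)'|$ has Lipschitz constant at most $C_N(1+|t|)$. The usual Lasota--Yorke computation shows that the operator $\L'g=\L_\omega^N(e^{it\cdot S_N}g)$ satisfies
\[
\var(\L'g)\le a_N\var(g)+C_N(1+|t|)\|g\|_{L^1},\qquad a_N=3\prod_{j<N}\lambda_{\omega_j}^{-1}.
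\]
For $R\ge C_N(1+|t|)$ this gives $|\L'g|_R\le a_N|g|_R+2\|g\|_{L^1}$. Hence, for $\delta\le1$,
\[
\|\L'u-\L'g\|_{L^1}+\delta|\L'g|_R\le3\big(\|u-g\|_{L^1}+\delta a_N|g|_R\big)+2\delta\|u\|_{L^1}.
\]
It follows that $\|\L'u\|_{(R)}\le3a_N^s\|u\|_{(R)}+2\|u\|_{L^1}$. Since $\int\log\lambda_a\,d\mu>0$, we have $\E a_N^s\to0$ for small $s$. This proves (G3) with $p=1$. \qed

\end{document}
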